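\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{fullpage}
\usepackage[citecolor=blue,linkcolor=blue,colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pd}{\mathsf{pd}}
\newcommand{\upd}{\mathsf{upd}}
\newcommand{\bpdim}{\mathsf{bitpdim}}
\newcommand{\SI}{\mathsf{SI}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\zo}{\{0,1\}}

\title{A Short Proof of the Lower Bound for\\
Bitwise Decomposable Projective Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bitwise decomposable projective dimension (denoted by $\bpdim$) is a linear
algebraic measure of Boolean functions, introduced by Dinesh, Koroth and Sarma
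(2016) to study branching program size. Their main theorem is that
$\bpdim(\SI_d)=\Omega(d^3/\log d)$, where $\SI_d$ tests whether the row spaces
of two $d\times d$ binary matrices share a non-zero vector. We give short
proofs of the following.
\begin{enumerate}
\item[(a)] For every $d\ge 2$, $\bpdim(\SI_d)\ge d^3/(20\log d)$. The proof
uses no projections and constructs no new subspace assignments. It observes
that a subfunction is determined by a partition of the few coordinates touched
by its free variables.
\item[(b)] The two companion bounds, $\pd(\SI_d)=d$ and
$\upd(\SI_d)=\Omega(d^2)$, hold by elementary arguments with no eigenvalue
computation.
\end{enumerate}
\end{abstract}

\section{Introduction}

Showing that some function in $\mathsf{P}$ needs branching programs of
super-polynomial size would separate $\mathsf{P}$ from logarithmic space. The
classical tool for size lower bounds is Nechiporuk's method~\cite{Nec66}, which
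counts subfunctions and reaches $\Omega(n^2/\log^2 n)$ (see~\cite{BGMS16} for
its scope and limits). Pudl\'ak and R\"odl~\cite{PR92} proposed a different
route. They bounded branching program size from below by the \emph{projective
dimension} $\pd(f)$, the least dimension in which $f$ can be represented by
intersections of subspaces.

Dinesh, Koroth and Sarma~\cite{DKS} studied two stricter measures, $\upd(f)$
and $\bpdim(f)$, and related the latter polynomially to branching program size.
They separated both measures from $\pd$ using the subspace intersection
function $\SI_d$. Their main result is the super-linear bound
$\bpdim(\SI_d)=\Omega(d^3/\log d)$ \cite[Theorem~1.3]{DKS}.\footnote{Numbering
and comparisons refer to the arXiv version of~\cite{DKS}.}

Their argument, the only earlier one we know of, adapts Nechiporuk's method as
follows. For each restriction of the variables, it uses projection maps to
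build a new subspace assignment, and verifies that this assignment realizes
the subfunction. It then identifies a span of many projections with a single
projection, argues that this projection is spanned by vectors of the form
$e_p-e_q$, and counts the possible spanning sets.

\medskip
\noindent{\bf Our Results :}
We prove the main result of~\cite{DKS}, with an explicit constant, without any
of these steps.

\begin{theorem}[Main Result]\label{thm:main}
For every $d\ge 2$, $\bpdim(\SI_d)\ge \dfrac{d^3}{20\log d}$.
\end{theorem}

Think of $e_p-e_q$ as an edge joining the coordinates $p$ and $q$. A block of
variables whose subspaces have total dimension $k$ touches at most $2k$
coordinates. When all other variables are fixed, the subfunction is either
identically $1$ or determined by which of these coordinates the fixed edges
connect. So the block has at most $1+(2k)!$ subfunctions. A row of the first
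matrix of $\SI_d$ has $2^{\Omega(d^2)}$ subfunctions, and there are $d$ rows.
Section~\ref{sec:bitpdim} gives the details, for an arbitrary function.

The separation in~\cite{DKS} has two further parts
\cite[Theorem~1.1]{DKS}. They are not needed for Theorem~\ref{thm:main}, but we
prove them in Section~\ref{sec:upd} so that the whole separation is covered.

\begin{theorem}\label{thm:upd}
For every $d\ge1$, $\pd(\SI_d)=d$ and $\upd(\SI_d)\ge\lfloor d^2/4\rfloor$.
\end{theorem}

Thus, with $n=d^2$, we recover $\pd=O(\sqrt n)$, $\upd=\Omega(n)$ and
$\bpdim=\Omega(n^{1.5}/\log n)$.

The ingredients are not new. Recording only what the fixed edges connect is
the idea of Nechiporuk's bound for contact schemes~\cite{Nec66}; see also
\cite{Juk12}. Lemma~\ref{lem:partition} is the standard description of the
column space of a graph's incidence matrix. The choice of blocks, the
subfunctions of $\SI_d$, and the splitting of an assignment into fixed and free
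parts come from~\cite{DKS}. That paper also reads the vectors $e_p-e_q$ as
edges when it converts an assignment into a branching program. Our
contribution is to note that these ingredients give the lower bound directly.
For Theorem~\ref{thm:upd}, we keep the counting and rectangle arguments
of~\cite{DKS}. We replace the eigenvalue formulas cited there by a
factorization due to Wilf~\cite{Wil68} and Lindstr\"om~\cite{Lin69}, which
Lov\'asz and Saks~\cite{LS93} used in communication complexity.

\section{Preliminaries}

Throughout, $\F=\F_2$ and logarithms are to base $2$. We write
$e_1,\dots,e_D$ for the standard basis of $\F^D$, and call $e_p-e_q$ with
$p\ne q$ a \emph{difference vector}. For $P\subseteq[D]$, $\F^P$ is the space
of vectors in $\F^D$ that vanish outside $P$. A \emph{subfunction} of $f$ on a
set $T$ of variables is a function on $\zo^T$ obtained by fixing all variables
outside $T$.

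Let $f:\zo^n\times\zo^n\to\zo$. Subspaces $\phi(x),\psi(y)\subseteq\F^D$, for
$x,y\in\zo^n$, \emph{realize} $f$ if
\[
f(x,y)=1\iff \phi(x)\cap\psi(y)\ne\{0\}.
\]
The least $D$ for which this is possible is $\pd(f)$. If every intersection
$\phi(x)\cap\psi(y)$ must also have dimension at most $1$, the least $D$ is
$\upd(f)$.

\begin{definition}[\textbf{Bitwise Decomposable Projective Dimension}
\cite{DKS}]\label{def:bitpdim}
$\bpdim(f)$ is the least $D$ for which there are subspaces
$U_j^a,V_j^a\subseteq\F^D$, for $j\in[n]$ and $a\in\zo$, such that:
\begin{enumerate}
\item\label{c:realize} $\phi(x)=\sum_j U_j^{x_j}$ and
$\psi(y)=\sum_j V_j^{y_j}$ realize $f$;
\item\label{c:diff} each $U_j^a$ and each $V_j^a$ is spanned by difference
vectors;
\item\label{c:direct} the sum of the $2n$ spaces $U_j^a$ is direct, and so is
the sum of the $2n$ spaces $V_j^a$.
\end{enumerate}
\end{definition}

In~\cite{DKS}, Condition~\ref{c:direct} has the equivalent form that disjoint
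subfamilies have spans meeting only in $0$.

\begin{definition}[$\SI_d$]
For $A,B\in\F^{d\times d}$, $\SI_d(A,B)=1$ exactly when the row spaces of $A$
and $B$ share a non-zero vector. The entries of $A$ are the $x$-variables and
the entries of $B$ are the $y$-variables.
\end{definition}

\begin{lem}\label{lem:subspaces}
$\F^d$ has at least $2^{\lfloor d^2/4\rfloor}$ subspaces.
\end{lem}
\begin{proof}
The matrices $[\,I\mid C\,]$, with $C$ of size
$\lfloor d/2\rfloor\times\lceil d/2\rceil$, have distinct row spaces.
\end{proof}

\section{Projective Dimension with Intersection Dimension 1}\label{sec:upd}

This section is independent of the main result. We write $[E]$ for the
indicator of a statement $E$. Put $\mu(X)=(-1)^k2^{\binom k2}$ for a subspace
$X$ of dimension $k$. The classical formula for the M\"obius function of the
subspace lattice \cite[Section~3.10]{Sta12} says that, for every subspace
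$Y\subseteq\F^d$,
\begin{equation}\label{eq:mobius}
\sum_{X\subseteq Y}\mu(X)=[\,Y=\{0\}\,],
\end{equation}
where $X$ ranges over the subspaces of $Y$.

\begin{proof}[Proof of Theorem~\ref{thm:upd}]
Assigning to each matrix its row space shows $\pd(\SI_d)\le d$. Conversely,
let $\phi,\psi$ realize $\SI_d$ in $\F^D$, and identify each subspace of $\F^d$
with one matrix having that row space. Distinct subspaces $S$ contain
different sets of lines, so they receive distinct $\phi(S)$. Hence $\F^D$ has
at least as many subspaces as $\F^d$, and $D\ge d$.

Now let $M$ be the real matrix, indexed by the subspaces of $\F^d$, with
$M(S,S')=[\,S\cap S'=\{0\}\,]$. By~\eqref{eq:mobius},
$M=N\operatorname{diag}(\mu)N^{\top}$, where $N(S,X)=[\,X\subseteq S\,]$. When
the subspaces are ordered by dimension, $N$ is triangular with unit diagonal.
Since $\mu$ never vanishes, $M$ is invertible. If every
$\phi(S)\cap\psi(S')$ has dimension at most $1$, and so has at most one
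non-zero vector, then
\[
M(S,S')=1-\sum_{w\in\F^D\setminus\{0\}}[\,w\in\phi(S)\,]\,[\,w\in\psi(S')\,].
\]
Thus $M$ has rank at most $2^D$, and Lemma~\ref{lem:subspaces} gives
$D\ge\lfloor d^2/4\rfloor$.
\end{proof}

\section{Lower Bounds for Bitwise Decomposable Projective Dimension}
\label{sec:bitpdim}

We need one fact about difference vectors: their span, seen on a set $P$ of
coordinates, is described by a partition of $P$.

\begin{lem}\label{lem:partition}
Fix $P\subseteq[D]$. As $W$ ranges over the subspaces of $\F^D$ spanned by
difference vectors, $W\cap\F^P$ takes at most $|P|!$ values.
\end{lem}
\begin{proof}
View a spanning set of difference vectors for $W$ as the edges of a graph on
$[D]$. Then $z\in W$ if and only if the coordinates of $z$ sum to zero on each
connected component. Indeed, every edge has this property. Conversely, a vector
with this property is a combination of vectors $e_p-e_q$ with $p,q$ in the same
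component, and each of these telescopes along a path and so lies in $W$.

For $z\in\F^P$, the condition depends only on how the components partition
$P$. There are at most $|P|!$ partitions of $P$, since a partition is specified
by naming, for each element, the least element of its part.
\end{proof}

The next theorem is the Nechiporuk-type bound of \cite[Section~5.2]{DKS}, with
the constant in its proof made explicit.

\begin{theorem}\label{thm:count}
Let $f:\zo^n\times\zo^n\to\zo$, and let $T_1,\dots,T_m\subseteq[n]$ be disjoint
blocks of $x$-variables. Suppose that $f$ has at least $2^{\ell_i}$
subfunctions on $T_i$, where $\ell_i\ge2$ is real. Then
\[
\bpdim(f)\ge\sum_{i=1}^m\frac{\ell_i}{2\log \ell_i}.
\]
\end{theorem}
\begin{proof}
Take subspaces of $\F^D$ as in Definition~\ref{def:bitpdim}. Let
$Z_i=\sum_{j\in T_i}(U_j^0+U_j^1)$ and $k_i=\dim Z_i$. By
Condition~\ref{c:direct}, $\sum_i k_i\le D$, so it suffices to show that
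$2k_i\ge\ell_i/\log\ell_i$. Fix $i$ and drop it from the notation.

By Condition~\ref{c:diff}, $Z$ has a basis of $k$ difference vectors, so
$Z\subseteq\F^P$ for a set $P$ of at most $2k$ coordinates. For $u\in\zo^T$,
put $Z_u=\sum_{j\in T}U_j^{u_j}\subseteq\F^P$.

Now fix the variables outside $T$, and let $g$ be the resulting subfunction.
Put $L=\sum_{j\notin T}U_j^{x_j}$ and $R=\psi(y)$. If $L\cap R\ne\{0\}$, then
$g$ is identically $1$. Otherwise $L$ meets both $R$ and $Z_u$ only in $0$, the
latter by Condition~\ref{c:direct}. So in any equation $r=w+z$ with $r\in R$,
$w\in L$ and $z\in Z_u$, we have $r=0$ if and only if $z=0$. Hence
\[
g(u)=1\iff (L+Z_u)\cap R\ne\{0\}\iff Z_u\cap(L+R)\ne\{0\}.
\]
The set $P$ and the spaces $Z_u\subseteq\F^P$ do not depend on the fixed
values, so $g$ is determined by $(L+R)\cap\F^P$. Since $L+R$ is spanned by
difference vectors, Lemma~\ref{lem:partition} gives
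\[
2^\ell\le 1+(2k)!.
\]
As $\ell\ge2$, this forces $k\ge1$, and therefore $2^\ell\le(2k)^{2k}$. If
$2k\le\ell$, then $\ell\le 2k\log(2k)\le 2k\log\ell$. If $2k>\ell$, then
$\ell\le2k\log\ell$ holds trivially.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\le3$ the claimed bound is less than $1$, and it holds because $\SI_d$ is
not identically $0$. Let $d\ge4$, and let $T_i$ be the $i$th row of $A$. Set
the other rows of $A$ to zero, and fix $B$ with row space $S$. The subfunction
on $T_i$ is the indicator of $S\setminus\{0\}$, so distinct subspaces $S$ give
distinct subfunctions. By Lemma~\ref{lem:subspaces} we may take
$\ell_i=d^2/5\le\lfloor d^2/4\rfloor$ in Theorem~\ref{thm:count}, which gives
\[
\bpdim(\SI_d)\ge d\cdot\frac{d^2/5}{2\log(d^2/5)}\ge\frac{d^3}{20\log d}.
\qedhere
\]
\end{proof}

\begin{remark}
Theorem~\ref{thm:count} also gives the bound of~\cite{DKS} for Element
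Distinctness. Here each side holds $m$ numbers from $[m^2]$, so $n=2m\log m$.
Each of the $m$ numbers on the left has at least
$\binom{m^2}{2m-1}=2^{\Omega(m\log m)}$ subfunctions, one for each set of
distinct values of the other numbers. Hence $\bpdim$ is
$\Omega(m^2)=\Omega(n^2/\log^2n)$.
\end{remark}

\section{Discussion \& Conclusion}

The proof is short because it works in the coordinate space $\F^P$ instead of
the space $Z$ of the block. This at most doubles the dimension, and it lets a
partition describe the fixed part. Intersecting with $Z$ itself would lose this
description. For example, the spans of $\{e_1-e_2,\,e_3-e_4\}$ and
$\{e_2-e_3,\,e_4-e_1\}$ meet in the line through $e_1-e_2+e_3-e_4$, which
contains no difference vector. Working in $\F^P$ also removes the need to
project onto $Z$. That step is delicate over $\F_2$, where $e_1-e_2$ is
orthogonal to itself and $Z^\perp$ need not be a complement of $Z$.

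The argument uses less than Definition~\ref{def:bitpdim} provides. It needs
nothing about the spaces $\psi(y)$ except that they are spanned by difference
vectors, and it never uses the size of the field of the assignment. So
Theorems~\ref{thm:main} and~\ref{thm:count} hold for assignments over any
field, even when $\psi$ has no bitwise decomposition. We do not know whether
the factor $\log d$ in Theorem~\ref{thm:main} can be removed.

\end{document}
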